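\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Contoc}{\mathrm{Cont}_{0,c}}
\newcommand{\ContocH}{\overline{\mathrm{Cont}}_{0,c}}
\newcommand{\conj}{\mathrm{Conj}}
\newcommand{\conjH}{\overline{\mathrm{Conj}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Rokhlin property without non-squeezing]{On the Rokhlin property of contact homeomorphisms, without non-squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serraille and Stojisavljevi\'c proved that the group of compactly supported contact homeomorphisms has a dense conjugacy class for $\R^{2n+1}$, but not for $\R^{2n}\times S^1$. They derived the second statement from the contact non-squeezing theorem. We give a short proof of both statements which uses no contact rigidity: Brouwer's fixed point theorem takes the place of non-squeezing. The argument works for every prequantization space $W\times S^1$, and in particular answers their question about $B(r)\times S^1$ for small $r$.
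\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about conjugacy classes in $C^0$-contact topology. A contact homeomorphism is a homeomorphism which is a uniform limit of contactomorphisms, and one may ask whether the conjugates of a single contact homeomorphism can approximate all the others. Serraille and Stojisavljevi\'c \cite{SS24} found that they can on $\R^{2n+1}$ and that they cannot on $\R^{2n}\times S^1$. They explained the first fact by contact flexibility and the second by contact rigidity. We show that both follow from flexibility, namely from the possibility of contracting a ball. The fundamental group alone accounts for the difference between the two spaces.

\subsection{Rokhlin property}

Let $(Y,\ker\alpha)$ be a connected contact manifold with a Riemannian distance $d$. We write $\Contoc(Y)$ for the group of time-one maps of compactly supported contact isotopies starting at $\id$. The group $\Homeo_c(Y)$ of compactly supported homeomorphisms carries the distance
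$$d_{C^0}(f,g)=\max_{x\in Y}d(f(x),g(x))$$
and the induced topology $\tau_{C^0}$. Let $\ContocH(Y)\subset\Homeo_c(Y)$ be the closure of $\Contoc(Y)$, and put $\|f\|_{C^0}=d_{C^0}(f,\id)$. Throughout, $S^1=\R/\Z$. On $\R^{2n+1}$ and $\R^{2n}\times S^1$ we use the standard flat metrics and the contact form
$$\alpha_0=dz-\sum_{i=1}^n y_i\,dx_i.$$

\begin{dfn}
For an element $g$ of a topological group $G$, let $\conj(g)$ be its conjugacy class and $\conjH(g)$ the closure of this class. The group has the \emph{Rokhlin property} if $\conjH(g)=G$ for some $g$.
\end{dfn}

The notion goes back to Glasner and Weiss \cite{GW01}; see \cite{LRSV21} for its role in symplectic topology. Our aim is a new proof of the following result, which is Theorem 1.3 of \cite{SS24}.

\begin{thm}[Serraille--Stojisavljevi\'c]\label{thm:main}
With respect to $\tau_{C^0}$, the Rokhlin property
\begin{enumerate}
\item[1)] holds for $\ContocH(\R^{2n+1})$;
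\item[2)] fails for $\ContocH(\R^{2n}\times S^1)$.
\end{enumerate}
\end{thm}

The main simplification concerns part 2). We know of two earlier proofs, both in \cite{SS24}. One uses the non-squeezing theorem of Eliashberg, Kim and Polterovich, whose proofs rely on holomorphic curves \cite{EKP06}, generating functions \cite{San11} or microlocal sheaves \cite{Chiu17}. The other uses Sandon's spectral norm \cite{San10}. An analogue of part 2) in locally conformal symplectic geometry was later obtained in \cite{BCS25}.

Our argument is the following. Rotate a neighbourhood of a circle $\{q\}\times S^1$ by one full turn, and then contract a small ball inside this neighbourhood. By Brouwer's theorem, every homeomorphism close to the resulting map has a fixed point which has travelled once around the circle. Having such a fixed point is invariant under conjugation, and is impossible near the identity. So no conjugacy class is dense.

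For part 1) we keep the idea of \cite{SS24} of placing conjugates of a dense sequence in disjoint shrinking balls, and we shorten the proof that it works. In \cite{SS24} one block is isolated by transporting it far away from the rest. We leave it where it is and contract the other blocks, each inside its own ball. A single squeezing lemma then suffices, and neither translations nor the Reeb flow are needed.

\begin{rem}
The ingredients of our proof of part 2) are not new. The winding function of Subsection \ref{sec:winding} is the displacement function of rotation theory \cite{MZ89}, and its values at fixed points distinguish Nielsen classes, compare \cite{GK11}. For smooth maps it appears, together with its bound near the identity, in the proof of \cite[Proposition 4.1]{SS24}. It is well known on surfaces that rotation can keep a conjugacy class away from the identity, see \cite[Section 1]{Mil14}. Closest to our argument is \cite[Example 8.2]{SS24}, where a periodic orbit is used to keep the conjugates of one contactomorphism away from the identity. A single such class does not rule out the Rokhlin property. What we add is that a trapping ball, a standard device in $C^0$-dynamics \cite{AHK03}, makes the obstruction hold on an \emph{open} set of contact homeomorphisms.
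\end{rem}

\subsection{Prequantization spaces}\label{sec:preq}

Let $(W,d\lambda)$ be a connected exact symplectic manifold of positive dimension, without boundary. By Stokes' theorem it is not compact. We equip $W\times S^1$ with the contact form $d\theta+\lambda$, where $\theta\colon W\times S^1\to S^1$ is the projection, and with the product of any Riemannian metric on $W$ and the standard metric on $S^1$. It takes no extra work to prove part 2) in this setting.

\begin{thm}\label{thm:preq}
There is a non-empty open set $\mathcal U\subset\ContocH(W\times S^1)$ such that
$$\|hfh^{-1}\|_{C^0}\geq\tfrac12\quad\text{for all } f\in\mathcal U \text{ and } h\in\ContocH(W\times S^1).$$
In particular, no conjugacy class of $\ContocH(W\times S^1)$ is dense.
\end{thm}

Part 2) of Theorem \ref{thm:main} is the case\footnote{Here $n\geq1$. If one allows $n=0$, part 2) is immediate: circle homeomorphisms sending a given closed arc into its interior have a fixed point, those near the half-turn have none, and no conjugacy class meets both of these non-empty open sets.} $W=\R^{2n}$, $\lambda=-\sum y_i\,dx_i$. Taking for $W$ the open ball $B(r)\subset\R^{2n}$ shows that the Rokhlin property fails for $B(r)\times S^1$ for every radius $r$. This gives a negative answer to \cite[Question 1.6]{SS24}, which concerns the range $\pi r^2\leq1$, where non-squeezing is not available. Theorem \ref{thm:preq} also contains \cite[Theorems 1.19 and 1.20]{SS24}, and removes their hypotheses on the first Chern class, symplectic homology and the Hofer--Zehnder capacity.

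\begin{rem}
We do not reprove the results of \cite{SS24} on the spectral norm, nor the quantitative statements which are deduced from them there.
\end{rem}

\section{Preliminaries}

We use two textbook facts from contact geometry, see \cite[Sections 2.3 and 2.5]{Gei08}. First, every smooth function $H$ on $(Y,\ker\alpha)$ is the Hamiltonian $\alpha(X_H)$ of a unique contact vector field $X_H$. This field depends locally on $H$, and $X_1$ is the Reeb field. Second, by Darboux's theorem, every point has arbitrarily small neighbourhoods contactomorphic to Euclidean balls centred at $0\in\R^{2n+1}$. We call them Darboux balls. The second fact is needed only for general $W$.

We also use Brouwer's theorem: a continuous map from a closed Euclidean ball to itself has a fixed point.

\subsection{The $C^0$-topology}

The distance $d_{C^0}$ is right-invariant, which gives
$$d_{C^0}(f_kg_k,fg)\leq d_{C^0}(f_k,f)+d_{C^0}(fg_k,fg),\qquad d_{C^0}(f_k^{-1},f^{-1})=d_{C^0}(\id,f^{-1}f_k).$$
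Since compactly supported homeomorphisms are uniformly continuous, it follows that $\Homeo_c(Y)$ and $\ContocH(Y)$ are topological groups. In particular, $\conjH(g)$ is invariant under conjugation. For $f,h\in\Homeo_c(Y)$ we also have
\begin{equation}\label{eq:supp}
\supp(hfh^{-1})=h(\supp f),\qquad \|f\|_{C^0}\leq\diam(\supp f).
\end{equation}

\subsection{Squeezing a ball}

The next lemma is standard, compare \cite[Lemma 2.5]{SS24}. Maps which are compactly supported in an open subset are always extended by the identity.

\begin{lemma}\label{lem:squeeze}
Let $B\subset\R^{2n+1}$ be an open Euclidean ball whose centre $p=(0,0,c)$ lies on the $z$-axis. For every compact $K\subset B$ and every neighbourhood $U$ of $p$ there is $h\in\Contoc(B)$ with $h(K)\subset U$.
\end{lemma}

\begin{proof}
The flow
$$\delta_t(x,y,z)=\big(e^{-t}x,\ e^{-t}y,\ c+e^{-2t}(z-c)\big)$$
satisfies $\delta_t^*\alpha_0=e^{-2t}\alpha_0$, so it is generated by a contact Hamiltonian $H$. For $t\geq0$ it multiplies the distance to $p$ by at most $e^{-t}$. Choose a closed ball $D$ centred at $p$ with $K\subset D\subset B$, and multiply $H$ by a function which is compactly supported in $B$ and equals $1$ near $D$. Since $\delta_t(D)\subset D$, the new flow agrees with $\delta_t$ on $D$ for all $t\geq0$. Let $h$ be its time-$t$ map for large $t$.
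\end{proof}

\subsection{Winding functions}\label{sec:winding}

Let $Y=W\times S^1$ be as in Subsection \ref{sec:preq}. A \emph{winding function} of $f\in\ContocH(Y)$ is a compactly supported continuous function $\Delta_f\colon Y\to\R$ such that
$$\theta(f(x))=\theta(x)+\Delta_f(x)\pmod 1\quad\text{for all }x\in Y.$$

\begin{lemma}\label{lem:winding}
Every element of $\ContocH(Y)$ has exactly one winding function. For all $f,g\in\ContocH(Y)$,
\begin{gather}
\Delta_{fg}=\Delta_f\circ g+\Delta_g,\label{eq:cocycle}\\
d_{C^0}(f,g)<\tfrac12\ \Longrightarrow\ |\Delta_f-\Delta_g|<\tfrac12\ \text{ on } Y.\label{eq:close}
\end{gather}
\end{lemma}

\begin{proof}
Two winding functions of $f$ differ by a compactly supported continuous function with integer values. It vanishes because $Y$ is connected and not compact.

If $g$ is the time-one map of a compactly supported contact isotopy $g_t$ with $g_0=\id$, then a winding function of $g$ is given by
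\begin{equation}\label{eq:isotopy}
\Delta_g(x)=\int_0^1 d\theta(\dot g_t(x))\,dt.
\end{equation}
Now let $g$ be any element which has a winding function, and let $d_{C^0}(f,g)<\frac12$. The map $\theta\circ f-\theta\circ g\colon Y\to\R/\Z$ omits the value $\frac12$. Its representative $u\colon Y\to(-\frac12,\frac12)$ is therefore continuous, and it has compact support. Thus $\Delta_g+u$ is a winding function of $f$. This proves existence, as $\Contoc(Y)$ is dense, and it also proves \eqref{eq:close}. Finally, the right-hand side of \eqref{eq:cocycle} is a winding function of $fg$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:preq}}

\subsection{Squeezing gives a dense conjugacy class}

\begin{proof}[Proof of part 1) of Theorem \ref{thm:main}]
The elements of $\Contoc(\R^{2n+1})$ supported in a closed ball $D$ embed isometrically, by restriction, in the separable metric space $C(D,\R^{2n+1})$. Exhausting $\R^{2n+1}$ by a sequence of balls, we find $f_1,f_2,\ldots\in\Contoc(\R^{2n+1})$ which are dense in $\ContocH(\R^{2n+1})$.

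\textbf{The element $g$.} Let $B_i$ be the open ball of radius $2^{-i}$ centred at $(0,0,3\cdot2^{-i})$. These balls are pairwise disjoint and their union is bounded. Apply Lemma \ref{lem:squeeze} to a large ball concentric with $B_i$, with $K=\supp f_i$ and $U=B_i$. By \eqref{eq:supp} we obtain a conjugate $g_i\in\Contoc(\R^{2n+1})$ of $f_i$ supported in $B_i$. Let $g$ be the bijection equal to $g_i$ on each $B_i$ and to $\id$ elsewhere. The maps $g^{\pm1}$ are uniformly within $2^{-N}$ of $(g_1\cdots g_N)^{\pm1}$. Hence they are continuous, and $g\in\ContocH(\R^{2n+1})$.

\textbf{Density of its conjugacy class.} Fix $i$ and let $N\geq i$. For each $j\leq N$ other than $i$, Lemma \ref{lem:squeeze} provides $h_j\in\Contoc(B_j)$ with $\diam h_j(\supp g_j)\leq2^{-N}$. Let $h$ be the product of these finitely many maps. Then
$$hgh^{-1}=\begin{cases}
h_jg_jh_j^{-1}&\text{on }B_j,\text{ for } j\leq N,\ j\neq i,\\
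g_j&\text{on }B_j,\text{ for } j>N,\\
g_i&\text{everywhere else.}
\end{cases}$$
The maps in the first two lines have supports of diameter at most $2^{-N}$, and $g_i=\id$ on the corresponding balls. By \eqref{eq:supp},
$$d_{C^0}(hgh^{-1},g_i)\leq2^{-N}.$$
As $N$ is arbitrary, $\conjH(g)$ contains $g_i$, and hence its conjugate $f_i$. The $f_i$ are dense, so $\conjH(g)=\ContocH(\R^{2n+1})$.
\end{proof}

\subsection{A winding fixed point excludes dense conjugacy classes}

\begin{proof}[Proof of Theorem \ref{thm:preq} and of part 2) of Theorem \ref{thm:main}]
Write $Y=W\times S^1$.

\textbf{The open set $\mathcal U$.} Choose a non-empty, relatively compact open set $V\subset W$. Let $\rho$ be the time-one map of a compactly supported contact Hamiltonian equal to $1$ on $V\times S^1$. On this set its flow is the Reeb flow $(q,\theta)\mapsto(q,\theta+t)$, so \eqref{eq:isotopy} gives
$$\rho=\id\quad\text{and}\quad\Delta_\rho=1\quad\text{on }V\times S^1.$$
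Let $B\subset V\times S^1$ be a Darboux ball of diameter less than $\frac12$. (For $\R^{2n}\times S^1$, take $V=B(1)$ and let $B$ be the ball of radius $\frac15$ about the origin.) Let $D\subset B$ be a smaller concentric closed ball, and define
$$\mathcal U=\big\{f\in\ContocH(Y)\ \big|\ d_{C^0}(f,\rho)<\tfrac12\ \text{ and }\ f(D)\subset\Int D\big\}.$$
This set is open because $D$ is compact. Lemma \ref{lem:squeeze} gives $s\in\Contoc(B)$ with $s(D)\subset\Int D$. Since $s\rho(D)=s(D)$ and $d_{C^0}(s\rho,\rho)=\|s\|_{C^0}<\frac12$, we have $s\rho\in\mathcal U$. So $\mathcal U$ is not empty.

\textbf{Its conjugates stay away from the identity.} Let $f\in\mathcal U$. By Brouwer's theorem, $f$ has a fixed point $x\in D$. As $\Delta_\rho(x)=1$, \eqref{eq:close} gives $\Delta_f(x)>\frac12$. Let $f'=hfh^{-1}$ with $h\in\ContocH(Y)$. Applying \eqref{eq:cocycle} to both sides of $f'h=hf$ at the point $x$, we get
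$$\Delta_{f'}(h(x))+\Delta_h(x)=\Delta_h(f(x))+\Delta_f(x).$$
Since $f(x)=x$, this says that $\Delta_{f'}(h(x))=\Delta_f(x)>\frac12$. But $\Delta_{\id}=0$, so \eqref{eq:close} forces $\|f'\|_{C^0}\geq\frac12$.

A dense conjugacy class would meet both $\mathcal U$ and the open ball of radius $\frac12$ about $\id$. We have just shown that no class does.
\end{proof}

\end{document}
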